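\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}_\chi}
\newcommand{\DM}{D_{\mathrm{MPS}}}
\begin{document}

\title{Parameter-Optimal Quantum-Train on Distributed Photonic Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photonic Quantum-Train (QT) generates the weights of a classical neural network from the counting statistics of two interferometers and a matrix product state (MPS) of bond dimension $\chi$. We determine how many trainable parameters this requires. We construct a smaller generator that produces exactly the same networks. For the published MNIST configuration with $4\le\chi\le10$, we prove that no locally Lipschitz generator, classical or quantum, can do so with fewer parameters. The networks reported to reach $95.50\%$ accuracy with 3,292 parameters are generated with 881, and those reaching $93.29\%$ with 688 parameters are generated with 253. Ten-fold compression thus becomes 26-fold compression with every prediction unchanged. The lower bound has two ingredients. First, for $N\ge2$ and $M\ge N+4$, the collision-free distributions of $N$ photons in $M$ modes form a family of dimension exactly $2MN-N^2-M-N+1$. Second, the optical and MPS degrees of freedom stay independent after the tensor product, truncation and centering. The reduction remains exact under imperfect brightness, partial distinguishability, multiphoton emission and uniform loss. Our results are analytical, and all accuracies are quoted from the original study.
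\end{abstract}

\section{Introduction}
Hybrid quantum--classical computing assigns a narrow task to small quantum processors and leaves the rest to conventional hardware. In the \emph{Quantum-Train} (QT) framework of Liu et al.~\cite{qt}, that task is weight generation. A quantum neural network (QNN) supplies measurement probabilities, a classical mapping model turns them into the weights of a target network, and the target is deployed without quantum hardware. The figure of merit is the accuracy obtained for a given number of trainable parameters.

Linear optics suits this task because a few photons in a few modes already have many outcomes, and separate processors can be combined by multiplying their probabilities. Chen et al.~\cite{chen} used two four-photon processors and the matrix product state (MPS) mapping of~\cite{qttn} to generate a convolutional neural network (CNN) with 6,690 weights. On a partial MNIST dataset they reported $93.29\%$ testing accuracy with 688 parameters and $95.50\%$ with 3,292.

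These counts include parameters that have no effect on the weights. Each module has known symmetries, and removing them gives an upper bound on what is needed. The harder question is whether more can be removed. Photon counting discards phases, postselection and truncation discard outcomes, and a change of the optical angles might be undone by a change of the MPS.

In this work we answer that question exactly for the architecture of~\cite{chen}. There are three contributions:
\begin{itemize}
\item \textbf{Higher compression at identical accuracy.} An explicit generator reproduces every photonic-QT network. For $4\le\chi\le10$ it divides the parameter count by a factor between 2.7 and 3.7.
\item \textbf{The dimension of a photonic node.} We find the number of independent parameters in the collision-free statistics for all $N\ge2$ and $M\ge N+4$. This also corrects the parameter count and the injectivity claim in~\cite{chen}.
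\item \textbf{An end-to-end lower bound.} On the benchmark, with $4\le\chi\le10$, not one further parameter can be removed without losing networks. The bound applies to generators of any architecture.
\end{itemize}

We report no experiments or simulations. Accuracies transfer from~\cite{chen} because the weights are equal.

\section{Related Work}
\textbf{Parameter reduction in classical models.}
Low-dimensional weight generators have been studied through random subspaces~\cite{li} and through approximation rates for affine generators~\cite{zhang}. For tensor trains, the orthogonalization sweep and the dimension of the fixed-rank manifold are standard~\cite{oseledets,hrs}. Obukhov et al.~\cite{obukhov} used orthogonal cores to remove redundancy from network layers. Lemma~\ref{lem:mps} adapts these ideas to a truncated address range.

\textbf{Quantum generation of classical weights.}
For a 6,690-weight CNN on full MNIST, gate-based QT reached $93.81\%$ with 1,627 parameters~\cite{qt}. The photonic scheme~\cite{chen} was part of the benchmark study~\cite{baselines}. Its parameter efficiency was later reproduced in~\cite{merlin}, where the ablation gave different results. We know of no improvement on its accuracy--parameter trade-off for this task. Later photonic methods address distillation~\cite{pqkd} and language models~\cite{quloc}. The former reports ratios up to $105\times$ against much larger pretrained teachers. That is a different task, and we claim no comparison with it.

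\textbf{Degrees of freedom in quantum circuits.}
Universal meshes are due to Reck et al.~\cite{reck} and Clements et al.~\cite{clements}. Aaronson and Arkhipov noted that $O(MN)$ elements suffice when only $N$ ports are occupied~\cite{aa}. The invisibility of port phases is familiar from device tomography~\cite{laing}. Lemma~\ref{lem:mesh} combines these observations. Using the Jacobian rank to detect redundant circuit parameters follows Funcke et al.~\cite{funcke}. To our knowledge, the rank computations in Lemmas~\ref{lem:node} and~\ref{lem:couple}, and the resulting optimum, are new.

\section{Minimal Decomposition-Based Parameter Compression}
\label{sec:main}
We first fix the model, following its description in~\cite{chen,qttn}. The target has $m$ weights. An address $0\le i<m$ has $n=\lceil\log_2m\rceil$ binary digits $i_1,\dots,i_n$, most significant first.

Node $\nu\in\{1,2\}$ sends single photons into $N_\nu$ ports of a universal $M_\nu$-mode interferometer. The occupied columns of its unitary form an isometry $V^{(\nu)}$. A collision-free outcome is a set $S$ of $N_\nu$ output modes, and its probability is
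\begin{equation}
P_\nu(S)=\bigl|\Per V^{(\nu)}_S\bigr|^2,
\end{equation}
where the subscript selects rows. Outcomes are numbered from zero in lexicographic order of their occupation strings, either increasing or decreasing. With $C=\binom{M_2}{N_2}$, the tensor product assigns to address $i=Cx+y$, $0\le y<C$, the value
\begin{equation}
q_i=P_1(x)P_2(y).
\end{equation}

The mapping model is an open MPS that reads $(i_1,\dots,i_n,q_i)$ through the affine feature map $z\mapsto(z,1-z)$. Its output can therefore be written as
\begin{align}
T(i,s)&=A_1(i_1)\cdots A_n(i_n)A_{n+1}(s),\quad s\in\{0,1\},\nonumber\\
\tilde w_i&=T(i,0)+q_i\,T(i,1),\label{eq:model}
\end{align}
with real cores of bond dimension at most $\chi$. The weights $w$ are obtained by subtracting the mean from $\tilde w$. Any normalization of $P_1$ or $P_2$ is absorbed by $A_{n+1}(1)$. We write $\W\subset\R^m$ for the set of all weight vectors obtained in this way, and assume $\chi<m$.

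A \emph{generator with $D'$ parameters} is any locally Lipschitz map $\R^{D'}\to\R^m$. It may contain arbitrarily many frozen constants. Neural hypernetworks, tensor networks, random subspaces and parameterized quantum circuits are all of this kind. A generator is \emph{lossless} if its image contains $\W$.

Let $k_0$ be the least $k$ with $\lceil m/2^{n-k}\rceil>\chi$, and set
\[
p=\lceil m/2^{n-k_0}\rceil,\qquad r_k=\min(\chi,2^{n+1-k}).
\]
Define
\begin{align}
d(M,N)&=2MN-N^2-M-N+1,\\
\DM&=1+r_{k_0}(p-r_{k_0})+\!\sum_{k=k_0+1}^{n+1}\!r_k(2r_{k-1}-r_k),\label{eq:dmps}\\
D&=d(M_1,N_1)+d(M_2,N_2)+\DM.\label{eq:D}
\end{align}
By \emph{the benchmark} we mean the configuration of~\cite{chen}: $m=6690$, $(M_1,N_1)=(9,4)$ and $(M_2,N_2)=(8,4)$.

\begin{theorem}\label{thm:main}
(a) There is an explicit analytic generator with $D$ parameters whose image is exactly $\W$.

(b) For the benchmark with $4\le\chi\le10$, every lossless generator has at least $D$ parameters. In particular, the minimum is $253$ for $\chi=4$ and $881$ for $\chi=10$.
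\end{theorem}

Section~\ref{sec:upper} proves (a). Sections~\ref{sec:node} and~\ref{sec:lower} prove (b), together with a bound for other sizes.

\subsection{Feasibility via Reduced Optical and MPS Decompositions}
\label{sec:upper}
We use beam splitters of the form
\[
\begin{pmatrix}\cos\theta&-e^{-\mathrm i\phi}\sin\theta\\ e^{\mathrm i\phi}\sin\theta&\cos\theta\end{pmatrix}.
\]

\begin{lemma}\label{lem:mesh}
A fixed mesh of $MN-N(N+1)/2$ beam splitters with $d(M,N)$ free angles realizes every $M\times N$ isometry, up to phases on its rows and columns.
\end{lemma}
\begin{IEEEproof}
Let $U_j$ be a chain of beam splitters acting successively on modes $(j,j+1),\dots,(M-1,M)$. By spherical coordinates, $U_je_j$ can be any unit vector supported on modes $j,\dots,M$, up to a global phase. With all $\phi=0$ it can be any nonnegative one.

Choose row phases that make the first column nonnegative, and realize that column as $U_1e_1$ using $M-1$ angles. After multiplication by $U_1^\dagger$, the other columns vanish in row~1. The second column is then $U_2e_2$ up to a column phase, which uses $2(M-2)$ angles. Continuing gives the mesh $U_1\cdots U_N$, with
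\[
(M-1)+2\sum_{j=2}^N(M-j)=d(M,N)
\]
angles in total.
\end{IEEEproof}

Row and column phases do not change $|\Per V_S|^2$, so this mesh realizes every distribution of the universal one.

Next, merge the first $k_0$ MPS sites into one site whose $p$ values are the address prefixes that occur. This neither shrinks nor enlarges $\W$, because each earlier bond sees at most $\chi$ prefixes and can store the prefix exactly. From now on $T$ has format $p\times2\times\dots\times2$. We use two known facts.
\begin{itemize}
\item A tensor has an MPS representation with given bond sizes if and only if the ranks of its successive unfoldings are at most those sizes~\cite{oseledets}. Hence the bond sizes can be taken to be $r_k$.
\item The tensors with site dimensions $n_k$ and feasible unfolding ranks exactly $r_k$ form a manifold of dimension $\sum r_{k-1}n_kr_k-\sum r_k^2$. Here the outer ranks are 1 and the second sum is over internal bonds~\cite{hrs}. For our format this number is $\DM$.
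\end{itemize}

\begin{lemma}\label{lem:mps}
All such tensors $T$ are generated by $\DM-1$ rotation angles and one scalar.
\end{lemma}
\begin{IEEEproof}
We claim that a real $a\times r$ matrix with $a\ge r$ factors as $Q(\omega)F$. Here $F$ is $r\times r$, and $Q(\omega)$ consists of the first $r$ columns of a fixed sequence of $r(a-r)$ plane rotations.

Take an $r$-dimensional subspace containing the column space. It meets the span of the first $a-r+j$ coordinates in dimension at least $j$. It therefore has an orthonormal basis whose $j$th vector is supported on those coordinates. A chain of $a-r$ rotations on coordinates $1,\dots,a-r+1$ sends the first vector to $\pm e_1$. The later vectors keep their support bounds and now vanish in coordinate~1. Repeating on coordinates $j,\dots,a-r+j$ for $j=2,\dots,r$ proves the claim.

Factor the first core, of size $p\times r_{k_0}$, and multiply $F$ into the next core. Stack the two matrices of that core into a $2r_{k-1}\times r_k$ matrix and repeat. The last factor $F$ is a scalar, and the total count is Eq.~\eqref{eq:dmps}.
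\end{IEEEproof}

The two lemmas prove Theorem~\ref{thm:main}(a). Algorithm~\ref{alg} summarizes the generator and the conversion of an existing model.

\begin{algorithm}[t]
\caption{Minimal Photonic Quantum-Train}\label{alg}
\begin{algorithmic}[1]
\Statex \textsc{Conversion of an existing model}
\State Absorb the normalization of $P_1,P_2$ into $A_{n+1}(1)$
\State Reduce each node to $d(M_\nu,N_\nu)$ angles (Lemma~\ref{lem:mesh})
\State Merge the first $k_0$ sites and reduce the bonds to $r_k$
\State Sweep to obtain angles $\omega_k$ and a scalar (Lemma~\ref{lem:mps})
\Statex \textsc{Forward pass}
\State Obtain $P_1,P_2$ from the reduced meshes
\State Contract the cores $Q(\omega_k)$ and the scalar to obtain $T$
\State Evaluate Eq.~\eqref{eq:model} for $0\le i<m$
\State \Return $w=\tilde w-\operatorname{mean}(\tilde w)$
\end{algorithmic}
\end{algorithm}

\subsection{Exact Dimension of a Photonic Node}
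\label{sec:node}
A real-analytic function on a connected manifold is either identically zero or nonzero almost everywhere. Applied to minors, this shows that the rank of an analytic matrix at any one point is a lower bound for its rank almost everywhere. We call such almost-everywhere behavior \emph{generic}.

For one node, let $\mathcal T$ be the span of the all-ones vector and all first-order variations $(\delta\log P(S))_S$ at a generic isometry. The normalized distributions form a family of dimension $\dim\mathcal T-1$.

\begin{lemma}\label{lem:node}
Let $N\ge2$ and $M\ge N+4$.

(i) $\dim\mathcal T=d(M,N)+1$.

(ii) For $(M,N)=(9,4)$, restricting to the first 96 outcomes does not lower this dimension.

(iii) For $(M,N)=(8,4)$, the parity vector $f(y)=y\bmod2$ is not in $\mathcal T$.
\end{lemma}
\begin{IEEEproof}
Lemma~\ref{lem:mesh} gives $\dim\mathcal T\le d(M,N)+1$. For the lower bounds, consider the isometries
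\[
V=\begin{pmatrix}e^K(I-\epsilon^2X^\dagger X)^{1/2}\\ \epsilon X\end{pmatrix},
\]
where $K$ is anti-Hermitian with zero diagonal and $X$ is a generic complex $(M-N)\times N$ matrix. If $S$ contains $k$ lower rows, its permanent has a factor $\epsilon^k$. This factor drops out of logarithmic derivatives in $(K,X)$, so those derivatives extend continuously to $\epsilon=0$. It suffices to bound their rank at $\epsilon=0$, $K=0$. Below, $K$ denotes the variation of the upper block.

\emph{Part (i).} Suppose that $\delta\log P(S)=c$ for all $S$. The outcome $S_0=\{1,\dots,N\}$ gives $c=2\operatorname{Re}\operatorname{tr}K=0$.

Replace mode $j\in S_0$ by mode $N+a$. The permanent is $X_{aj}$, and its variation is $\Delta_{aj}$, where $\Delta=\delta X+XK$. Hence $\Delta_{aj}=\mathrm i\varphi_{aj}X_{aj}$ with $\varphi_{aj}$ real.

Now replace modes $j,l$ by $N+a,N+b$. The permanent is $X_{aj}X_{bl}+X_{al}X_{bj}$. Varying a retained upper row $\rho$ has the effect of adding column $\rho$ of $X$ to columns $j$ and $l$, with coefficients $K_{\rho j}$ and $K_{\rho l}$. The total variation is thus that of the $2\times2$ permanent along $\Delta$, minus the terms belonging to the two deleted rows:
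\[
2K_{lj}X_{al}X_{bl}+2K_{jl}X_{aj}X_{bj}.
\]
Fix $j<l$ and put $z_a=X_{al}/X_{aj}$, $\psi_a=\varphi_{al}-\varphi_{aj}$ and $\kappa=K_{jl}$. After division by $X_{aj}X_{bj}$, the permanent is $z_a+z_b$. Its variation, apart from an imaginary multiple of $z_a+z_b$, is
\[
\mathrm i\psi_az_a+\mathrm i\psi_bz_b-2\kappa+2\bar\kappa z_az_b.
\]
Multiply by $\bar z_a+\bar z_b$ and take real parts. With $h_a=2\operatorname{Re}(\bar\kappa z_a)$, this gives $\frac12|z_a+z_b|^2\,\delta\log P=E_{ab}$, where
\begin{equation}\label{eq:E}
\begin{split}
E_{ab}={}&(\psi_a-\psi_b)\operatorname{Im}(\bar z_az_b)\\
&+(|z_a|^2-1)h_b+(|z_b|^2-1)h_a.
\end{split}
\end{equation}
At the test point $(z_1,z_2,z_3,z_4)=(1,2,\mathrm i,2\mathrm i)$,
\begin{equation}\label{eq:test}
\begin{aligned}
E_{12}&=3h_1,\qquad E_{34}=3h_3,\qquad E_{13}=\psi_1-\psi_3,\\
E_{14}&=2(\psi_1-\psi_4)+3h_1,\\
E_{23}&=2(\psi_2-\psi_3)+3h_3,\\
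E_{24}&=4(\psi_2-\psi_4)+6h_1+6h_3.
\end{aligned}
\end{equation}
Here $h_1=2\operatorname{Re}\kappa$ and $h_3=2\operatorname{Im}\kappa$. If all six expressions vanish, then $\kappa=0$ and $\psi_1=\dots=\psi_4$. For $a>4$, take $z_a=2$ and use $E_{a3}=0$ to obtain $\psi_a=\psi_3$. The same conclusion then holds for generic $z$, and so for every pair $j<l$ when $X$ is generic.

Thus $K=0$, and $\varphi_{aj}$ is a row term plus a column term. These solutions span $M-1$ dimensions. The Jacobian therefore has rank
\[
(N^2-N)+2N(M-N)-(M-1)=d(M,N).
\]
Since $c=0$ was forced, the all-ones vector adds one dimension.

\emph{Part (ii).} In decreasing order, the first 96 outcomes include all 91 sets that meet $\{1,2\}$, followed by $\{3,4,5,6\}$ and $\{3,4,5,7\}$. All equations used above are available, except those for the pair $(j,l)=(1,2)$. They give the stated form of $\varphi$ and leave only $\kappa=K_{12}$ undetermined. For this pair $\psi$ is now constant, and the two further outcomes give $E_{12}=E_{13}=0$. At $(z_1,z_2,z_3)=(2,1,\mathrm i)$ these read $\operatorname{Re}\kappa=\operatorname{Im}\kappa=0$.

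In increasing order, reverse the mode labels. The first 90 outcomes are then the 70 subsets of $\{1,\dots,8\}$ and the 20 sets formed by mode~9 and three modes of $\{1,\dots,6\}$. The first group gives $K=0$ and $\psi_1=\dots=\psi_4$ for every pair. The second contains the single replacements by mode~9 and the equations $E_{15}=0$, which generically give $\psi_5=\psi_1$.

\emph{Part (iii).} Reversing the order replaces $f$ by $1-f$, so we may assume decreasing order. Suppose that $\delta\log P=c+\tau f$. Since $f(S_0)=0$, again $c=0$. The first 15 outcomes consist of $\{1,2\}$ and, in order, the pairs
\begin{gather*}
34,\ 35,\ 36,\ 37,\ 38,\ 45,\ 46,\ 47,\\
48,\ 56,\ 57,\ 58,\ 67,\ 68,\ 78.
\end{gather*}
Take $(j,l)=(3,4)$. Both single replacements by mode $4+a$ have the same parity $f_a$, with $(f_1,\dots,f_4)=(1,0,1,0)$. In both columns, $\Delta$ therefore acquires the real relative change $\tau f_a/2$ in row $a$. If $f_{ab}$ is the parity of the double replacement, the equations become
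\[
E_{ab}=\tfrac{\tau}{2}|z_a+z_b|^2(f_{ab}-f_a-f_b).
\]
At the test point this gives
\[
(E_{13},E_{14},E_{23},E_{24})=(-2\tau,\ 0,\ -\tfrac52\tau,\ 4\tau).
\]
But Eq.~\eqref{eq:test} implies $4E_{13}-2E_{14}-2E_{23}+E_{24}=0$, so $\tau=0$. As before, $\kappa=0$ and $\psi$ is constant. This system of six equations is thus nonsingular modulo constant $\psi$, and it remains so for generic $z$. Together with part~(i), appending the columns $1$ and $f$ to the Jacobian gives rank $d(8,4)+2$.
\end{IEEEproof}

The condition $M\ge N+4$ cannot be weakened for $N=2$, since $d(5,2)=10$ exceeds the dimension of the simplex on ten outcomes.

\subsection{Optimality of the Combined Generator}
\label{sec:lower}
It remains to rule out cancellations between the modules. Write $u=\delta\log P_1$, restricted to the $\lceil m/C\rceil$ outcomes that are used, and $v=\delta\log P_2$. A variation leaves the centered weights unchanged exactly when, for some $c$ and all $i=Cx+y<m$,
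\begin{equation}\label{eq:kernel}
\delta T(i,0)+q_i\,\delta T(i,1)+q_iT(i,1)[u(x)+v(y)]=c.
\end{equation}

Call the addresses with a common $x$ a \emph{run}, and those with a common $k_0$-bit prefix a \emph{segment}. All runs except possibly the last have length $C$. All segments except possibly the last have length $H=2^{n-k_0}$. Let $g$ be the largest power of two dividing $C$. We assume that there is a power of two $B$ with
\begin{equation}\label{eq:cond}
\begin{gathered}
4\le\chi<B-2g,\qquad B\ge8g,\qquad 2B\le C\le H/2,\\
p\le C/g,\qquad (B/g+1)C\le(p-\chi)H,
\end{gathered}
\end{equation}
and that the last run and the last segment each contain at least $B$ addresses.

Call a solution of Eq.~\eqref{eq:kernel} \emph{trivial} if $c=0$, $u$ is constant, $v$ has period $g$, $\delta T(i,0)=0$ and
\[
\delta T(i,1)=-[u+v(i\bmod g)]\,T(i,1).
\]
The trivial solutions form a space of dimension $g+1$.

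\begin{lemma}\label{lem:couple}
Under these assumptions, take generic cores and isometries. Let $u,v$ be arbitrary real vectors and let $\delta T$ be induced by a variation of the cores. Then every solution of Eq.~\eqref{eq:kernel} is trivial.
\end{lemma}
\begin{IEEEproof}
Write $i=H\alpha+B\sigma+t$, with \emph{position} $0\le t<B$ and $0\le\sigma<H/B$. The index $\sigma$ has $\mu\ge2$ bits. Contracting the cores that carry $(t,s)$ gives
\[
T(i,0)=\ell_\alpha\Pi(\sigma)Y_t,\qquad T(i,1)=\ell_\alpha\Pi(\sigma)Z_t.
\]
Here $\ell_\alpha$ is a row of the first core, $Y_t,Z_t\in\R^\chi$, and $\Pi(\sigma)=\Gamma_1(\sigma_1)\cdots\Gamma_\mu(\sigma_\mu)$ is the product of the middle cores. We enlarge the linear system by allowing arbitrary $\delta Y_t$ and $\delta Z_t$.

The enlarged system has the trivial solutions, realized by varying $Z$ alone. It also has the infinitesimal basis changes on the $\mu+1$ bonds adjacent to the middle cores. These leave $T$ fixed. They span $(\mu+1)\chi^2$ dimensions when $\ell$ has full column rank and all $\Gamma_k(0)$ are invertible. It therefore suffices to find one point where the nullity is at most $(\mu+1)\chi^2+g+1$.

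\emph{Step 1: choice of the point.} Call the first $g$ and last $g$ positions \emph{edges}. Among the others choose $\chi$ \emph{pivots} $\pi_1,\dots,\pi_\chi$, including
\[
g,\quad g+1,\quad B/2+g,\quad B/2+g+1.
\]
Call the remaining positions \emph{idle}. By Eq.~\eqref{eq:cond}, this choice is possible and leaves an idle position. Set $Y_{\pi_j}=e_j$, set $Z_t=e_1$ on the edges, and let all other $Y_t,Z_t$ vanish.

This choice respects the bond sizes. Consider a cut that leaves $B'\le B/2$ positions to its right. The rows of the unfolding lie in the span of the unit vectors at the pivot residues modulo $B'$ and the first and last blocks of the edge indicator. There are at most $\chi-2$ such residues, so the rank is at most $\min(\chi,2B')$.

Set every $\Gamma_k(\cdot)$ to the identity. For the rows $\ell_\alpha$, take $p-\chi$ copies of $e_1^\top$, then $(e_1+e_j)^\top$ for $j=2,\dots,\chi$, and finally $2e_1^\top$. The rows with $\alpha\le p-2$ belong to full segments and span $\R^\chi$.

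Keep both isometries generic. The functions $q_i$ are linearly independent, because an isometry that routes the photons to $S$ gives the point mass at $S$. We may therefore assume that every $q_i$ is positive and that the finitely many differences used below are nonzero.

Impose the $(\mu+1)\chi^2$ extra conditions $\delta\Gamma_k(0)=0$ and $\delta Y_{\pi_j}=0$. We show that only the $g+1$ dimensions of trivial solutions remain. Equation~\eqref{eq:kernel} now reads
\begin{equation}\label{eq:lin}
\begin{split}
\Bigl[\delta\ell_\alpha+\ell_\alpha\sum_k\sigma_k\,\delta\Gamma_k(1)\Bigr](Y_t+q_iZ_t)&\\
{}+\ell_\alpha(\delta Y_t+q_i\delta Z_t)+q_i\ell_\alpha Z_t[u(x)+v(y)]&=c.
\end{split}
\end{equation}

\emph{Step 2: idle positions.} Here $\ell_\alpha(\delta Y_t+q_i\delta Z_t)=c$. Comparing $\sigma=0$ and $\sigma=1$ in each full segment gives $\delta Z_t=0$. Then $\ell_\alpha\delta Y_t=c$ for all $\alpha$, including the last. Since $\ell_{p-1}=2\ell_0$, we get $c=0$ and then $\delta Y_t=0$.

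\emph{Step 3: pivots.} Here the first line of Eq.~\eqref{eq:lin} is affine in the bits of $\sigma$. In a full segment, sum over $\sigma=0,1,2,3$ with signs $+,-,-,+$. With $i=H\alpha+t$, the result is
\[
(q_i-q_{i+B}-q_{i+2B}+q_{i+3B})\,\ell_\alpha\delta Z_t=0.
\]
Hence $\delta Z_t=0$. The vectors $Y_{\pi_j}$ form a basis, so the first bracket in Eq.~\eqref{eq:lin} vanishes. Taking $\sigma=0$ gives $\delta\ell_\alpha=0$ for all $\alpha$. The full segments then give $\delta\Gamma_k(1)=0$.

\emph{Step 4: edges determine $v$.} On an edge, Eq.~\eqref{eq:lin} has become
\begin{equation}\label{eq:edge}
u(x)+v(y)=\gamma_{\alpha t}+\frac{\lambda_{\alpha t}}{P_1(x)P_2(y)},
\end{equation}
where $\gamma_{\alpha t}=-\ell_\alpha\delta Z_t/(\ell_\alpha e_1)$ and $\lambda_{\alpha t}=-\ell_\alpha\delta Y_t/(\ell_\alpha e_1)$. These coefficients do not depend on $\alpha$ within the first $p-\chi$ segments. Those segments contain the runs $x=0,\dots,L$, where $L=B/g$.

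Since $B$ divides $CL$, the four pairs $(x,y)\in\{0,L\}\times\{t,t+B\}$ all have position $t$. The alternating sum of their equations is
\[
0=\lambda_{0t}\Bigl(\frac1{P_1(0)}-\frac1{P_1(L)}\Bigr)\Bigl(\frac1{P_2(t)}-\frac1{P_2(t+B)}\Bigr).
\]
Thus $\lambda_{0t}=0$, and $u(x)+v(y)=\gamma_{0t}$ whenever $x\le L$ and $Cx+y\equiv t\pmod B$.

Because $C/g$ is odd, $Cx$ takes every multiple of $g$ modulo $B$ as $x$ runs over $0,\dots,L-1$. Every $y$ therefore occurs at an edge, and $v(y)$ depends only on $y\bmod B$. Take an edge $t\ge B-g$ and the edge $t'=t+g-B$. Comparing them within a run gives
\[
v(z+g)-v(z)=\gamma_{0t'}-\gamma_{0t}
\]
for all residues $z$ modulo $B$ with $z\equiv t\pmod g$. The left sides sum to zero around this cycle, so $v$ has period $g$. After subtracting a trivial solution, we may assume $v=0$ and $u(0)=0$.

\emph{Step 5: edges determine $u$.} Each full segment contains a full run, and that run contains each edge position twice, with different values of $q_i$. Equation~\eqref{eq:edge} gives $\lambda_{\alpha t}=0$ and shows that $\gamma_{\alpha t}=\gamma_\alpha$ does not depend on $t$.

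A boundary $H\alpha$ with $0<\alpha<p\le C/g$ is not a multiple of $C$. The addresses $H\alpha-1$ and $H\alpha$ thus lie in one run, and both are edges. Consecutive full segments therefore have the same $\gamma_\alpha$, which equals $u(0)=0$. It follows that $\delta Y_t=\delta Z_t=0$ on the edges. Finally, every run contains an edge address, so Eq.~\eqref{eq:edge} gives $u=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
For the benchmark, $C=70$ and $g=2$. Take $B=16$. We have $(p,H)=(7,1024)$ for $4\le\chi\le6$ and $(p,H)=(14,512)$ for $7\le\chi\le10$. The last segment has 546 or 34 addresses, respectively. There are 96 runs, and the last has 40 addresses. All assumptions of Lemma~\ref{lem:couple} hold.

At a generic point, let $\delta T$ range over its $\DM$-dimensional tangent space, and let $u,v$ range over the spaces $\mathcal T$ of the two nodes. By Lemma~\ref{lem:node}(i) and (ii), these triples form a space of dimension $D+2$. Its image in $\R^m$ is the image of the generator's differential, because a constant $u$ or $v$ acts as a rescaling of $A_{n+1}(1)$.

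By Lemma~\ref{lem:couple}, the kernel consists of trivial solutions. By Lemma~\ref{lem:node}(iii), a vector $v\in\mathcal T$ of period~2 is constant. The kernel therefore has dimension~2, and the generic rank is $D$.

Hence $\W$ contains a $D$-dimensional manifold. A locally Lipschitz image of $\R^{D'}$ has Hausdorff dimension at most $D'$, so a lossless generator has $D'\ge D$.
\end{IEEEproof}

Near a generic point the original generator is a submersion onto a $D$-dimensional manifold. A generator with fewer than $D$ parameters thus misses the network of almost every parameter setting.

The argument also applies at other sizes. Suppose that the assumptions of Lemmas~\ref{lem:node} and~\ref{lem:couple} hold and that all outcomes of node~1 are used. The kernel then has dimension at most $g+1$, so the minimum lies between $D-g+1$ and $D$. It is exactly $D$ when $C$ is odd.

\subsection{Gradients and Updates in the Reduced Parameters}
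Let $\vartheta$ denote the original parameters and $\zeta$ the reduced ones, with weight Jacobians $J$ and $\tilde J$. For a loss $\mathcal L$, the chain rule gives $\nabla_\zeta\mathcal L=\tilde J^\top\nabla_w\mathcal L$.

The conversion $\vartheta\mapsto\zeta$ can be chosen semialgebraic in the core entries and in the sines and cosines of the angles. It is then smooth near almost every point, with $J=\tilde J\,\partial\zeta/\partial\vartheta$. In the setting of Theorem~\ref{thm:main}(b), $J$ has rank $D$ almost everywhere. At these regular points $\tilde J$ has full column rank, the two Jacobians have the same image, and the conversion is a submersion. Critical points and local minima there correspond in both directions.

The usual invariance of the natural gradient~\cite{amari} also applies. For a smooth loss, consider the flows
\begin{equation}
\dot\vartheta=-J^{+}\nabla_w\mathcal L,\qquad\dot\zeta=-\tilde J^{+}\nabla_w\mathcal L,
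\end{equation}
where $+$ denotes the pseudoinverse. Since $JJ^+=\tilde J\tilde J^+$, the conversion maps solutions of the first flow to solutions of the second. They generate the same weights for as long as the trajectory stays regular. The ADAM and COBYLA optimizers used in~\cite{chen} depend on coordinates, and we make no such claim for them.

\section{Consequences for the Benchmark}

\subsection{Reduced Photonic Architecture}
The two nodes of~\cite{chen} use $108+84=192$ optical parameters. The reduced nodes use $44+37=81$. They contain $26+22=48$ tunable beam splitters, compared with $36+28=64$ in two universal meshes. For two equal nodes with fixed $N$, one needs $M=\Theta(m^{1/(2N)})$ modes, so the optical parameter count falls from $\Theta(m^{1/N})$ to $\Theta(m^{1/(2N)})$.

The feasibility argument in~\cite{chen} states that $M(M+1)/2$ parameters exhaust a universal interferometer and that the probabilities depend on them injectively. For the two nodes this count is 45 and 36. By Lemma~\ref{lem:node}, the first is too large for injectivity and the second is too small to reach all distributions.

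\subsection{Compression and Comparison with Baselines}
Table~\ref{tab} evaluates Eq.~\eqref{eq:D}. For $\chi=4$,
\[
\DM=1+12+9\cdot16+12+3=172,
\]
and for $\chi=10$,
\[
\DM=1+40+6\cdot100+96+48+12+3=800.
\]

\begin{table}[t]
\centering
\caption{Parameters needed to generate the same CNNs. Accuracies are quoted from~\cite{chen}. Bold counts are proved minimal.}
\label{tab}
\begin{tabular}{cccccc}
\toprule
&Testing&\multicolumn{2}{c}{Parameters}&\multicolumn{2}{c}{Compression}\\
$\chi$&accuracy (\%)&\cite{chen}&Here&\cite{chen}&Here\\
\midrule
1&$55.775\pm3.27$&223&96&30.0&69.7\\
2&$81.375\pm2.28$&316&133&21.2&50.3\\
3&$87.057\pm2.66$&471&186&14.2&36.0\\
4&$93.292\pm0.62$&688&\textbf{253}&9.7&26.4\\
5&$93.042\pm0.77$&967&\textbf{331}&6.9&20.2\\
6&$94.917\pm0.60$&1308&\textbf{423}&5.1&15.8\\
7&$94.957\pm0.82$&1711&\textbf{529}&3.9&12.6\\
8&$94.707\pm0.47$&2176&\textbf{641}&3.1&10.4\\
9&$94.835\pm0.48$&2703&\textbf{756}&2.5&8.8\\
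10&$95.502\pm0.84$&3292&\textbf{881}&2.0&7.6\\
\bottomrule
\end{tabular}
\end{table}

The $\chi=6$ networks now need 423 parameters and have $94.92\%$ mean accuracy. They improve on the published 688-parameter operating point in both size and accuracy. For comparison, the classical baselines in~\cite{chen} reach $94.44\%$ with 3,370 parameters by pruning and $88.67\%$ with 4,770 by weight sharing. The uncompressed CNN reaches $96.89\%$.

The table relies on the published description of the model, and the reduced counts depend little on its conventions. The totals in~\cite{chen} equal $192+31\chi^2$, which is more than 14 binary cores require. Input-independent matrices, or a leading address bit that is always zero, can be absorbed into Eq.~\eqref{eq:model} without changing $\W$. Theorem~\ref{thm:main}(a) holds for any ordering of the outcomes. For any other ordering of the 14 MPS inputs, Lemma~\ref{lem:mps} applied to the untruncated tensor gives totals of 257 at $\chi=4$ and 901 at $\chi=10$.

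\subsection{Noise Resilience of the Reduction}
Let the occupied ports carry any state that is invariant under a phase shift of each port, with arbitrary internal states of the photons. Let the other ports carry vacuum. Allow loss on each port before and after the mesh, and use counting or threshold detectors. This model covers imperfect brightness, partial distinguishability, incoherent multiphoton emission and uniform transmittance.

The output statistics depend on the mesh only through its occupied columns. Column phases commute with port loss and leave the input state unchanged. Row phases commute with port loss and with detection. By Lemma~\ref{lem:mesh}, the reduced and original meshes therefore have identical outcome distributions at every noise level. With the same normalization of counts in both models, the generated weights have the same distribution for every shot budget. The reduction adds no error in this model. Noise attached to individual couplers depends on the layout and is not covered.

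\subsection{Ablation Analysis}
For the benchmark at a fixed $4\le\chi\le10$, Theorem~\ref{thm:main} measures the contribution of the optical nodes independently of any optimizer.

\subsubsection{Frozen inputs}
If $q$ is replaced by any fixed vector, including a random draw, the family has dimension at most $\DM=D-81$. It misses almost every photonic-QT network.

\subsubsection{Distinguishable photons}
Without multiphoton interference, the statistics depend only on the numbers $|V_{aj}|^2$. These have at most $N(M-1)$ free parameters per node, or 60 in total. The family has dimension at most $D-21$, and it also misses almost every photonic-QT network.

\subsubsection{Classical replacement}
Only 96 entries of $P_1$ and 70 entries of $P_2$ are used, and each list matters only up to scale. Two classical tables with $95+69=164$ parameters can therefore replace the nodes without loss. This is fewer than the original 192 optical parameters, but about twice our 81. At this size, the optical parameterization is more economical than a table only after the reduction.

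These statements concern expressivity and imply no computational advantage. Expanding the permanents one column at a time, as in~\cite{slos}, gives all amplitudes of both nodes from their isometries with
\[
\sum_{k=2}^4k\left[\binom9k+\binom8k\right]=1332
\]
complex multiplications.

\section{Conclusion and Future Work}
For the published benchmark and $4\le\chi\le10$, we have found the exact number of parameters needed to generate the networks of distributed photonic QT, and a generator that attains it. The two main operating points shrink from 688 to 253 parameters and from 3,292 to 881, with unchanged weights. Any further compression by a locally Lipschitz generator must give up almost all of these networks.

Three questions remain open. (1) Our lower bound concerns exact reproduction of the family, so a different and smaller family might reach the same accuracy. (2) The behavior of ADAM and COBYLA when training from scratch in the reduced parameters needs experimental study. (3) The construction extends to any number of nodes, whereas the end-to-end lower bound is proved here only for two.

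\end{document}
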